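\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdef}{Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\title{Levelwise-inseparable gaps and finite conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz, Guzm\'an and Todor\v{c}evi\'c proved that ZFC, even together with Martin's axiom, does not decide whether every $(\omega_1,\omega_1)$-gap is weakly levelwise-inseparable. Their counterexample comes from a capturing construction scheme and a forcing axiom tailored to it. We obtain one from a single forcing with finite matrices, whose chain condition is one $\Delta$-system argument. We also replace their use of PFA by a short application of the Open Coloring Axiom.
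\end{abstract}

\maketitle

When a combinatorial statement follows both from CH and from PFA, it is tempting to look for a proof in ZFC. If there is none, a counterexample must be sought outside the two most familiar kinds of models. Cruz, Guzm\'an and Todor\v{c}evi\'c \cite{CGT} found a statement of this sort about gaps, and they refuted it by combining a guessing principle with a fragment of Martin's axiom. The purpose of this note is to give an elementary proof of their independence theorem.

A set $S\subseteq\omega$ \emph{separates} a pair $(\mathcal A,\mathcal B)$ of families of subsets of $\omega$ if $A\setminus S$ and $B\cap S$ are finite for all $A\in\mathcal A$ and $B\in\mathcal B$. By a \emph{gap} we always mean an $(\omega_1,\omega_1)$-gap. This is a pair of strictly $\subseteq^*$-increasing sequences, written $(L_\alpha,R_\alpha)_{\alpha\in\omega_1}$, such that every $L_\alpha\cap R_\beta$ is finite and no set separates the $L_\alpha$'s from the $R_\alpha$'s. A \emph{subgap} is obtained by keeping uncountably many terms of each sequence. The following notions ask whether the inseparability is already visible in the almost disjoint family of consecutive differences.

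\begin{introdef}[\cite{CGT}]
A gap $(L_\alpha,R_\alpha)_{\alpha\in\omega_1}$ is \emph{levelwise-inseparable} if no set separates $(L_{\alpha+1}\setminus L_\alpha,\,R_{\alpha+1}\setminus R_\alpha)_{\alpha\in\omega_1}$. It is \emph{weakly levelwise-inseparable} (WLI) if one of its subgaps is levelwise-inseparable.
\end{introdef}

\begin{maintheorem}
If ZFC is consistent, then the statement ``every gap is WLI'' is independent of ZFC, and also of $\mathrm{ZFC}+\mathrm{MA}+\neg\mathrm{CH}$. More precisely:
\begin{enumerate}[label=$(\arabic*)$]
\item Each of CH and OCA (and hence PFA) implies that every gap is WLI.
\item There is a $ccc$ forcing adding a gap which is not WLI, and which remains a non-WLI gap in every further $ccc$ extension.
\end{enumerate}
\end{maintheorem}

The independence is the main result of \cite{CGT}. It also appears in the thesis \cite{Cruz}, where non-WLI gaps are called strongly donut-separable. The proof given there defines a gap from a $2$-capturing construction scheme $\mathcal F$ and separates its differences one subgap at a time, assuming the inequality $\mathfrak m_{\mathcal F}>\omega_1$. This requires the existence and basic theory of capturing schemes, a proof that the separating forcings preserve capturing, and an iteration theorem for that preservation property. We use none of these, and we make no claim about $\mathfrak m_{\mathcal F}$. Instead we add the gap and all the separating sets at once. On the positive side, \cite{CGT} applies PFA to a $\sigma$-closed collapse followed by a $ccc$ forcing, whereas we use one open coloring. As a by-product, the independence from $\mathrm{MA}+\neg\mathrm{CH}$ needs no large cardinals.

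Several ideas are borrowed. The CH argument, the reduction of subgaps to clubs, and the use of ground model clubs in $ccc$ extensions come from \cite{CGT}. The column in Lemma \ref{ccc}, which distinguishes a root from two tails, imitates the function $\Xi$ of \cite{CGT} at a capturing level. Forcing $\subseteq^*$-relations by finite conditions goes back to Hechler \cite{Hechler}. Forcings of this kind that add gaps with prescribed intersection properties are used by Borodulin-Nadzieja and Chodounsk\'y \cite{BC}. Our coloring is a variant of the one used by Todor\v{c}evi\'c to study gaps under OCA \cite[\S 8]{Tod}. What is added here is the treatment of clubs as extra rows of the generic matrix, and the application of OCA to pairs of levels.

Section \ref{notation} collects notation and classical facts. Parts (1) and (2) of the Main Theorem are proved in Sections \ref{positive} and \ref{negative}, which can be read in either order. Section \ref{problems} recalls a question that remains open.

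\section{Notation}\label{notation}

For an uncountable $X\subseteq\omega_1$, we write $X(\xi)$ for its $\xi$th element. Clubs are clubs of $\omega_1$. A family of clubs is a \emph{base} if every club contains one of its members. Given a gap, we put
$$L_{\alpha,\beta}=L_\beta\setminus L_\alpha\qquad\text{and}\qquad R_{\alpha,\beta}=R_\beta\setminus R_\alpha.$$
Thus the gap is WLI if and only if there are uncountable $X,Y\subseteq\omega_1$ for which no set separates
\begin{equation}\label{levels}
\big(L_{X(\xi),X(\xi+1)},\;R_{Y(\xi),Y(\xi+1)}\big)_{\xi\in\omega_1}.
\end{equation}

OCA is the following statement \cite{Tod}. If $Z$ is a separable metric space and $K\subseteq[Z]^2$ is open, then either there is an uncountable $H\subseteq Z$ with $[H]^2\subseteq K$, or $Z$ is a countable union of sets $H_n$ with $[H_n]^2\cap K=\emptyset$.

We quote three classical facts. Only the first is needed for the independence from ZFC.
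\begin{enumerate}[label=(F\arabic*)]
\item A $ccc$ forcing preserves $\omega_1$, and the ground model clubs form a base in the extension \cite[Lemma 22.25]{Jech}.
\item If $\kappa\geq\omega_2$ is regular and $2^{<\kappa}=\kappa$, then some $ccc$ forcing forces $\mathrm{MA}+\mathfrak c=\kappa$ \cite{ST}.
\item PFA implies OCA, and $\mathrm{OCA}+\mathrm{MA}+\mathfrak c=\omega_2$ is consistent relative to ZFC (see \cite[\S 8]{Tod} and \cite{Vel}).
\end{enumerate}

Both halves of the proof use Kunen's well-known criterion (see \cite{Scheepers}).

\begin{lemma}\label{kunen}
Let $A_\xi,B_\xi\subseteq\omega$ be disjoint for each $\xi\in\omega_1$, and suppose that $(A_\xi\cap B_\eta)\cup(A_\eta\cap B_\xi)\neq\emptyset$ whenever $\xi\neq\eta$. Then no set separates $(A_\xi,B_\xi)_{\xi\in\omega_1}$.
\end{lemma}
\begin{proof}
Suppose that $S$ does. There are only countably many finite subsets of $\omega$, so some $\xi\neq\eta$ satisfy $A_\xi\setminus S=A_\eta\setminus S$ and $B_\xi\cap S=B_\eta\cap S$. By symmetry, assume there is $k\in A_\xi\cap B_\eta$. If $k\in S$ then $k\in A_\xi\cap B_\xi$, and otherwise $k\in A_\eta\cap B_\eta$. Both are impossible.
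\end{proof}

\section{Every gap may be WLI}\label{positive}

Fix a gap $(L_\alpha,R_\alpha)_{\alpha\in\omega_1}$. Finite modifications of its terms do not affect being WLI, so we may assume that $L_\alpha\cap R_\alpha=\emptyset$ for all $\alpha$.

\begin{lemma}\label{tails}
If $\alpha,\gamma\in\omega_1$ and $U,W\subseteq\omega_1$ are uncountable, then no set separates $\{L_{\alpha,\beta}:\beta\in U\}$ from $\{R_{\gamma,\delta}:\delta\in W\}$.
\end{lemma}
\begin{proof}
If $S$ did, then $(S\cup L_\alpha)\setminus R_\gamma$ would almost contain $L_\beta$ for each $\beta\in U$ and be almost disjoint from $R_\delta$ for each $\delta\in W$. As $U$ and $W$ are cofinal, this set would separate the gap.
\end{proof}

\begin{theorem}[Under CH]\label{ch}
Every gap is WLI.
\end{theorem}
\begin{proof}
List the subsets of $\omega$ as $\langle S_\xi\rangle_{\xi\in\omega_1}$. Define $X(\xi)$ recursively, starting at $0$ and taking suprema at limits. Given $\alpha=X(\xi)$, Lemma \ref{tails} provides $\beta>\alpha$ such that $L_{\alpha,\beta}\setminus S_\xi$ or $R_{\alpha,\beta}\cap S_\xi$ is infinite. Put $X(\xi+1)=\beta$. Then no $S_\xi$ separates \eqref{levels} with $Y=X$.
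\end{proof}

\begin{theorem}[Under OCA]\label{oca}
Every gap is WLI.
\end{theorem}
\begin{proof}
Regard $Z=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$ as a subspace of $(2^\omega)^4$ through the injection $(\alpha,\beta)\mapsto(L_\alpha,L_\beta,R_\alpha,R_\beta)$. Put $\{(\alpha,\beta),(\gamma,\delta)\}$ in $K$ if
$$\alpha\neq\gamma\qquad\text{and}\qquad(L_{\alpha,\beta}\cap R_{\gamma,\delta})\cup(L_{\gamma,\delta}\cap R_{\alpha,\beta})\neq\emptyset.$$
The first requirement says that $L_\alpha\neq L_\gamma$. So each requirement is witnessed by one integer, and $K$ is open.

\smallskip\noindent\underline{Case 1}: There is an uncountable $H\subseteq Z$ with $[H]^2\subseteq K$.

The members of $H$ have distinct first coordinates. Hence we can choose $(\alpha_\xi,\beta_\xi)\in H$ for $\xi\in\omega_1$ so that $\beta_\xi<\alpha_\eta$ whenever $\xi<\eta$. By Lemma \ref{kunen}, no set separates $(L_{\alpha_\xi,\beta_\xi},R_{\alpha_\xi,\beta_\xi})_{\xi\in\omega_1}$. Since $\alpha_\xi$ and $\beta_\xi$ are consecutive in $X=\{\alpha_\xi,\beta_\xi:\xi\in\omega_1\}$, no set separates \eqref{levels} with $Y=X$.

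\smallskip\noindent\underline{Case 2}: $Z=\bigcup_{n\in\omega}H_n$, where $[H_n]^2\cap K=\emptyset$ for all $n$.

For each $\alpha$ choose $n(\alpha)$ so that $U_\alpha=\{\beta:(\alpha,\beta)\in H_{n(\alpha)}\}$ is uncountable, and take $\alpha\neq\gamma$ with $n(\alpha)=n(\gamma)$. Then $\bigcup_{\beta\in U_\alpha}L_{\alpha,\beta}$ is disjoint from $R_{\gamma,\delta}$ for every $\delta\in U_\gamma$. This contradicts Lemma \ref{tails}, so only Case 1 can occur.
\end{proof}

\section{Some gap may fail to be WLI}\label{negative}

Let $\cC$ be a family of clubs and let $I=\omega_1\cup\cC$. The letters $\alpha,\beta$ will denote countable ordinals, and $C$ a member of $\cC$. We will add a matrix $g:I\times\omega\to\{-1,0,1\}$ and put
\begin{equation}\label{sets}
\begin{gathered}
L_\alpha=\{k:g(\alpha,k)=1\},\qquad R_\alpha=\{k:g(\alpha,k)=-1\},\\
S_C=\{k:g(C,k)=1\}.
\end{gathered}
\end{equation}
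The set $S_C$ is meant to separate the differences over all intervals that miss $C$. The next definition says what this demands of one column.

\begin{definition}[Legal columns]
Let $F\subseteq I$ be finite. A function $\sigma$ with values in $\{-1,0,1\}$, defined at least on $F$, is \emph{legal on $F$} if, whenever $\alpha<\beta$ are in $F$ and $\sigma(\alpha)\neq\sigma(\beta)$,
\begin{enumerate}[label=(\roman*)]
\item $\sigma(\alpha)=0$, and
\item $\sigma(C)=\sigma(\beta)$ for every $C\in F$ with $C\cap(\alpha,\beta]=\emptyset$.
\end{enumerate}
\end{definition}

\begin{definition}[The forcing]
A condition of $\bP(\cC)$ is a triple $p=(F_p,n_p,g_p)$, where $F_p\subseteq I$ is finite, $n_p\in\omega$, $g_p:F_p\times n_p\to\{-1,0,1\}$, and
\begin{itemize}
\item[$(*)$] for all distinct $\alpha,\beta\in F_p$ there is $k<n_p$ with $g_p(\alpha,k)\cdot g_p(\beta,k)=-1$.
\end{itemize}
We let $q\leq p$ if $F_q\supseteq F_p$, $n_q\geq n_p$, $g_q\supseteq g_p$, and the column $g_q(\cdot,k)$ is legal on $F_p$ whenever $n_p\leq k<n_q$.
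\end{definition}

The order is transitive because a column which is legal on a set is legal on its subsets. Notice that a new column need not be legal on all of $F_q$.

\begin{lemma}\label{dense}
The following sets are dense in $\bP(\cC)$.
\begin{enumerate}[label=$(\alph*)$]
\item For $i\in I$, the set of all $p$ with $i\in F_p$.
\item For $\alpha<\beta$, $m\in\omega$ and $\varepsilon=\pm1$, the set of all $p$ such that $g_p(\alpha,k)=0$ and $g_p(\beta,k)=\varepsilon$ for some $k\geq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ If $i\notin F_p$, add a row of zeros indexed by $i$. Then append a column equal to $1$ on $F_p$ and to $-1$ at $i$. This column is legal on $F_p$, being constant there, and it witnesses $(*)$ for any new pair.

$(b)$ By $(a)$, assume that $\alpha,\beta\in F_p$. The column equal to $0$ at the ordinals $\leq\alpha$ and to $\varepsilon$ on the rest of $F_p$ is legal on $F_p$. Append $m+1$ copies of it.
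\end{proof}

\begin{lemma}\label{ccc}
$\bP(\cC)$ is $ccc$.
\end{lemma}
\begin{proof}
Let $\mathcal A\subseteq\bP(\cC)$ be uncountable. After refining $\mathcal A$, the sets $F_p$ for $p\in\mathcal A$ form a $\Delta$-system with root $D$, all $n_p$ equal some $n$, and all $g_p$ agree on $D\times n$. Choose $\delta\in\omega_1$ above the ordinals of $D$ and so large that
$$C\cap(\alpha,\delta)\neq\emptyset\qquad\text{for all }\alpha,C\in D.$$
The sets $F_p\setminus D$ are pairwise disjoint, so there are distinct $p,q\in\mathcal A$ such that neither $F_p\setminus D$ nor $F_q\setminus D$ contains an ordinal below $\delta$. Define $r$ by putting $F_r=F_p\cup F_q$ and $n_r=n+1$, and appending to $g_p\cup g_q$ the column
$$\sigma(i)=\begin{cases}0&\text{if }i\in D,\\ 1&\text{if }i\in F_p\setminus D,\\ -1&\text{if }i\in F_q\setminus D.\end{cases}$$
Then $r$ is a condition: $(*)$ already holds for pairs inside $F_p$ or inside $F_q$, and $\sigma$ witnesses it for all other pairs.

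To see that $\sigma$ is legal on $F_p$, take $\alpha<\beta$ in $F_p$ with $\sigma(\alpha)\neq\sigma(\beta)$. Exactly one of them is in $D$, so $\alpha\in D$ and $\beta\geq\delta$. Hence $\sigma(\alpha)=0$ and $\sigma(\beta)=1$. If $C\in F_p$ misses $(\alpha,\beta]$, then $C\notin D$ by the choice of $\delta$, and so $\sigma(C)=1$. The same argument, with $-1$ in place of $1$, shows that $\sigma$ is legal on $F_q$. Therefore $r\leq p,q$.
\end{proof}

\begin{proposition}\label{generic}
Suppose that $\cC$ is a base and that a filter $G\subseteq\bP(\cC)$ meets the sets of Lemma \ref{dense}. Let $g=\bigcup_{p\in G}g_p$. Then \eqref{sets} defines a gap which is not WLI.
\end{proposition}
\begin{proof}
The function $g$ is defined on all of $I\times\omega$. Every finite $F\subseteq I$ is contained in $F_p$ for some $p\in G$, and then $g(\cdot,k)$ is legal on $F$ for all $k\geq n_p$.

Let $\alpha<\beta$. Applying (i) to $F=\{\alpha,\beta\}$, we get $L_\alpha\subseteq^*L_\beta$ and $R_\alpha\subseteq^*R_\beta$. Both differences are infinite by Lemma \ref{dense}$(b)$. Since $L_\beta\cap R_\beta=\emptyset$, the sets $L_\alpha\cap R_\beta$ and $L_\beta\cap R_\alpha$ are finite, and by $(*)$ one of them is nonempty. So $(L_\alpha,R_\alpha)_{\alpha\in\omega_1}$ is a gap by Lemma \ref{kunen}.

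Next suppose that $C\in\cC$ misses $(\alpha,\beta]$, and apply (ii) to $F=\{\alpha,\beta,C\}$. It shows that $g(C,k)=1$ for almost all $k\in L_{\alpha,\beta}$, and $g(C,k)=-1$ for almost all $k\in R_{\alpha,\beta}$. In other words,
$$L_{\alpha,\beta}\subseteq^*S_C\qquad\text{and}\qquad R_{\alpha,\beta}\cap S_C=^*\emptyset.$$
Finally, let $X,Y\subseteq\omega_1$ be uncountable. As $\cC$ is a base, some $C\in\cC$ consists of common limit points of $X$ and $Y$. This $C$ misses every interval $(X(\xi),X(\xi+1)]$ and every interval $(Y(\xi),Y(\xi+1)]$. Hence $S_C$ separates \eqref{levels}.
\end{proof}

\begin{theorem}\label{forcing}
Let $\cC$ be the family of all clubs in $V$, and let $G$ be $\bP(\cC)$-generic over $V$. In $V[G]$, and in every $ccc$ extension of $V[G]$, \eqref{sets} defines a gap which is not WLI.
\end{theorem}
\begin{proof}
By Lemma \ref{ccc} and (F1), any such model has the same $\omega_1$ as $V$, and $\cC$ is a base in it. The definitions of $\bP(\cC)$ and of the sets in Lemma \ref{dense} are absolute, so Proposition \ref{generic} applies in that model.
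\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) consists of Theorems \ref{ch} and \ref{oca}, and part (2) of Lemma \ref{ccc} and Theorem \ref{forcing}. Since CH is consistent, the independence from ZFC follows.

By (F3) and Theorem \ref{oca}, $\mathrm{MA}+\neg\mathrm{CH}$ is consistent with every gap being WLI. For the other direction, apply Theorem \ref{forcing} to a model $V$ of GCH. The forcing is $ccc$ and has size $\omega_2$, so $2^{<\kappa}=\kappa$ holds in $V[G]$ for every regular $\kappa\geq\omega_2$. By (F2), a further $ccc$ extension satisfies $\mathrm{MA}+\mathfrak c=\kappa$, and it contains a gap which is not WLI.
\end{proof}

Only $|\cC|+\omega_1$ dense sets occur in Proposition \ref{generic}. Together with Lemma \ref{ccc}, this gives a sufficient condition that mentions no special forcing.

\begin{corollary}[Under MA]\label{ma}
If there is a base of fewer than $\mathfrak c$ clubs, then some gap is not WLI.
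\end{corollary}

In particular, by (F1), such a gap exists in the usual model of $\mathrm{MA}+\mathfrak c=\omega_3$ obtained by $ccc$ forcing over GCH.

\section{Open problems}\label{problems}

The following question from \cite{CGT} is not settled here.

\begin{problem}
Is a non-WLI gap consistent with the $P$-ideal dichotomy, with or without MA?
\end{problem}

By Theorem \ref{oca}, OCA must fail in such a model, and it must do so for a space of size $\omega_1$.

\end{document}
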